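\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Spectra of tensor powers of Sidon automorphisms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
V.\,V.~Ryzhikov constructed, for each $n>1$, a rank one automorphism whose
tensor powers have singular spectrum up to order $n$ and absolutely continuous
spectrum from order $n+1$ on. We prove his theorem with one family of positive
trigonometric products and the inequality $|\ln(1+x)-x|\le x^2$. The proof
applies to Sidon constructions with arbitrary cutting parameters $r_j$: for
$d\ge2$ the spectrum of $T^{\otimes d}$ is singular if $\sum r_j^{2-2d}=\infty$,
and is Lebesgue of infinite multiplicity otherwise. Short proofs of his two
theorems on joint dynamics are added.

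Key words: \emph{rank one, Sidon automorphisms, tensor powers, Riesz products,
singular spectrum, Lebesgue spectrum.}
\end{abstract}

\section{Introduction}

Let $T$ be a unitary operator on a separable Hilbert space, $\sigma_T$ a measure
of its maximal spectral type, and $\lambda$ the normalized Lebesgue measure on the
circle $\mathbb T$. The spectrum of $T$ is singular if $\sigma_T\perp\lambda$,
absolutely continuous if $\sigma_T\ll\lambda$, and Lebesgue if
$\sigma_T\sim\lambda$. The maximal spectral type of $T^{\otimes d}$ is that of the
convolution $\sigma_T^{*d}$. We use one letter for a measure-preserving
automorphism and for its operator in $L_2$. Our aim is a simple proof of the main
result of Ryzhikov's paper \cite{R}.

\begin{theorem}
Given an integer $n>1$, one can find a rank one automorphism $T$ of a sigma-finite
measure space for which the spectrum of $T^{\otimes n}$ is singular, while that of
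$T^{\otimes(n+1)}$ is absolutely continuous. Equivalently,
$\sigma_T^{*n}\perp\lambda$ and $\sigma_T^{*(n+1)}\ll\lambda$.
\end{theorem}

The difficult part is singularity. In \cite{R}, following \cite{Rsb}, it is deduced
from the spectral disjointness of $T^{\otimes n}$ from its powers. That takes two
norm estimates in the product space, an independence argument, a lemma on
intersections of shifted towers, and a second averaging at the critical value of the
parameter. Our proof of Theorem 1 has none of these steps. We write down a positive
product which is close to $1$ in Lebesgue measure, and whose integral against the
spectral measure is computed exactly and is close to $0$. No variance with respect
to the spectral measure has to be estimated. The same product shows that the
absolutely continuous spectrum is always Lebesgue. This was announced for special
parameters in \cite{Rann} and was left open for the general case in
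\cite[\S4]{R}. The general statement is Theorem 4 below, which contains Theorem 4
of \cite{R}.

Spectral measures of rank one automorphisms are known to be generalized Riesz
products \cite{B,CN,KR}. The dichotomy for classical Riesz products, and the idea of
taking logarithms of partial products, go back to A.~Zygmund \cite{Z}. For its
extensions, including proofs of singularity by positive test functions, see
\cite{BM,P,Ri,KS}. Our argument belongs to this circle of ideas, but uses none of
these results.

The paper \cite{R} also contains two theorems prompted by questions of
N.~Frantzikinakis and B.~Host \cite{FH}; related examples are given in
\cite{A,HSY,KoS}. For completeness we prove them in \S\S5,\,6. They play no part in
the proof of Theorem 1.

\begin{theorem}
Suppose that the increments of integer sequences $p(n)$ and $q(n)$ tend to
$+\infty$. Then a probability space carries a set $C$ and automorphisms $S,T$ with
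simple singular spectra for which the averages
$\frac1N\sum_{n=1}^N\mu(S^{p(n)}C\cap T^{q(n)}C)$ have no limit.
\end{theorem}

\begin{theorem}
A probability space carries a set $D$ with $\mu(D)>0$ and mixing automorphisms $S,T$
of entropy zero such that $S^nD$ misses $T^nD$ whenever $n>0$.
\end{theorem}

\section{Sidon constructions and their correlations}

\textbf{Rank one constructions.}
The parameters are integers $h_1\ge1$, $r_j\ge2$ and $s_j(1),\dots,s_j(r_j)\ge0$.
The tower $X_j$ of stage $j$ consists of disjoint intervals
$E_j,TE_j,\dots,T^{h_j-1}E_j$, called floors. We cut it into $r_j$ columns of equal
width, put $s_j(i)$ new floors on the $i$-th column, and stack the columns in order.
This gives $X_{j+1}$. Translating each floor onto the next one defines an
automorphism $T$ of $X=\bigcup X_j$ that preserves Lebesgue measure $\mu$. The
indicators of floors span a dense subspace of $L_2(\mu)$.

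The $i$-th column starts in $X_{j+1}$ at height
$a_j(i)=\sum_{l<i}(h_j+s_j(l))$, and $h_{j+1}=a_j(r_j+1)$. Put
$$A_j=\{a_j(1),\dots,a_j(r_j)\},\qquad
\Delta_j=\{a-b:\ a,b\in A_j,\ a\ne b\}.$$
Then
\begin{equation}\label{tower}
E_j=\bigsqcup_{a\in A_j}T^aE_{j+1},\qquad \max A_j\le h_{j+1}-h_j .
\end{equation}

\medskip
\textbf{The Sidon condition.}
We use it in the following arithmetic form.

\smallskip
(S) \emph{The $r_j^2-r_j$ differences $a-b$, where $a,b\in A_j$ and $a\neq b$, lie at
distance at least $2h_j$ from each other and from zero.}

\smallskip
It holds whenever the spacers grow fast:

\smallskip
(G) \emph{$s_j(1)\ge10h_j$, and $s_j(i+1)\ge10s_j(i)$ for $i<r_j$.}

\smallskip
Indeed, (G) gives $a_j(i)\le\frac{11}{90}s_j(i)$, so each of the numbers
$h_j,a_j(2),\dots,a_j(r_j),h_{j+1}$ is at least $8$ times the preceding one. Take
two sums of three elements of $A_j$, repetitions allowed, and cancel their common
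terms. If anything is left, the largest remaining term $a$ occurs on one side only,
and the sums differ by at least $a-3a/8\ge5h_j$. Thus

\smallskip
($*$) \emph{two such sums that differ by less than $2h_j$ have the same terms.}

\smallskip
Applying ($*$) to $a+b'+0$ and $a'+b+0$, we obtain (S).

\begin{theorem}
Let a rank one construction $T$ satisfy \emph{(S)} for all large $j$, and let
$d\ge2$. If the series $\sum_j r_j^{2-2d}$ diverges, the spectrum of $T^{\otimes d}$
is singular. If it converges, the spectrum is Lebesgue of infinite multiplicity.
If \emph{(G)} holds for all large $j$, then $T$ itself has singular spectrum.
\end{theorem}

Theorem 1 follows on taking
\begin{equation}\label{example}
r_j=1+\lceil j^{1/(2n-2)}\rceil,\qquad s_j(i)=10^ih_j,
\end{equation}
since the series then diverges for $d=n$ and converges for $d=n+1$.

In the class $C(\nu)$, $\nu\geq0$, of \cite{R}, the sequence $r_j$ consists of blocks
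in which a value $R_k$ is repeated $[R_k^\nu]$ times, and $\sum R_k^{-\delta}<\infty$
for every $\delta>0$. The growth of spacers assumed there implies (G) for large $j$.
Our series becomes $\sum_k[R_k^\nu]R_k^{2-2d}$, which diverges exactly when
$\nu\ge2d-2$. So we recover Theorem 4 of \cite{R} for all $\nu\geq0$ and $d\ge1$.

\medskip
\textbf{Reduction to one measure.}
Let $f_k=\chi_{E_k}/\sqrt{\mu(E_k)}$, with spectral measure $\sigma_k$ and cyclic
space $H_k$. By \eqref{tower} the spaces $H_k$ increase, and their union is dense.
On $H_k^{\otimes d}$ the operator $T^{\otimes d}$ has maximal spectral type
$\sigma_k^{*d}$. Hence $T^{\otimes d}$ has singular (Lebesgue) spectrum if
$\sigma_k^{*d}\perp\lambda$ ($\sigma_k^{*d}\sim\lambda$) for all large $k$.

Starting the construction at stage $k$ changes neither $T$ nor the convergence of
the series. So we may assume that (S), or (G) where it is required, holds for all
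$j$, and study the measure $\sigma=\sigma_1$. Its Fourier coefficients are
$$c(m)=\int z^m\,d\sigma=\mu(T^mE_1\cap E_1)/\mu(E_1).$$

\textbf{Lemma.} \emph{Finite sums $m=\sum_j u_j$, $u_j\in\Delta_j\cup\{0\}$, formed
from different sequences $(u_j)$, differ by at least $2h_1$. For such a sum
$$c(m)=\prod_{j:\ u_j\ne0}\frac1{r_j},$$
and $c(m)=0$ for all other integers $m$.}

\medskip
Proof. By \eqref{tower},
\begin{equation}\label{low}
|u_1+\dots+u_{j-1}|\le h_j-h_1 .
\end{equation}
If two sequences differ for the last time at $j$, then by (S) their sums differ by
at least $2h_j-2(h_j-h_1)=2h_1$.

The set $E_1$ is the union of the $r_1\cdots r_N$ floors $T^aE_{N+1}$ with
$a\in W=A_1+\dots+A_N$. All but at most $|m|$ of them are mapped by $T^m$ onto floors
of the same tower. So, up to an error of at most $|m|/|W|$, the number $c(m)$ equals
$\#\{(a,b)\in W^2: a-b=m\}/|W|$. This is the coefficient of $z^m$ in
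$$\prod_{j\le N}\frac1{r_j}\Big|\sum_{a\in A_j}z^a\Big|^2
=\prod_{j\le N}\Big(1+\frac1{r_j}\sum_{u\in\Delta_j}z^u\Big),\qquad |z|=1.$$
When the right side is expanded, no exponent occurs twice. Letting $N\to\infty$
proves the lemma.

\section{Singularity of the spectrum of $T^{\otimes d}$}

Put $\rho=\sigma^{*d}$, so that $\int z^m\,d\rho=c(m)^d$, and let
$$g_j(z)=r_j^{-d}\sum_{u\in\Delta_j}z^u
=r_j^{-d}\Big(\Big|\sum_{a\in A_j}z^a\Big|^2-r_j\Big),$$
$$\beta_j=\int g_j^2\,d\lambda=(r_j^2-r_j)r_j^{-2d},\qquad
B_N=\beta_1+\dots+\beta_N.$$
The series in Theorem 4 diverges exactly when $B_N\to\infty$. The functions $g_j$ are
real. By the lemma they are orthogonal in $L_2(\lambda)$, and for every finite set
$J$ of indices
\begin{equation}\label{mult}
\int\prod_{j\in J}g_j\,d\rho=\prod_{j\in J}|\Delta_j|\,r_j^{-2d}
=\prod_{j\in J}\beta_j .
\end{equation}

\medskip
\textbf{Test products.}
Let $d\ge2$. Then $-\frac12\le g_j\le1$, so $tg_j\ge-\frac12$ for
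$-\frac12\le t\le1$. For such $t$ consider the positive function
$$P_{N,t}=\prod_{j\le N}(1+tg_j).$$
Expanding the product and using \eqref{mult}, we find
\begin{equation}\label{rho}
\int P_{N,t}\,d\rho=\prod_{j\le N}(1+t\beta_j)\le e^{tB_N}.
\end{equation}
Since $|\ln(1+x)-x|\le x^2$ for $x\ge-\frac12$, orthogonality gives
\begin{equation}\label{log}
\int|\ln P_{N,t}|\,d\lambda\le
|t|\int\Big|\sum_{j\le N}g_j\Big|\,d\lambda+t^2B_N\le|t|\sqrt{B_N}+t^2B_N .
\end{equation}

Suppose that $B_N\to\infty$, and for large $N$ take $t=-B_N^{-2/3}$. The right sides
of \eqref{rho} and \eqref{log} both tend to zero. Hence, along a subsequence, the
products tend to $0$ almost everywhere with respect to $\rho$, and to $1$ almost
everywhere with respect to $\lambda$. Therefore $\rho\perp\lambda$.

\medskip
\textbf{The case $d=1$.}
This case is not needed for Theorem 1; for earlier results on it see \cite{E,Rsb}.
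The bound $g_j\le1$ now fails. We assume (G) and use Peyri\`ere's second moment
method \cite{P,KR}, with a count similar to the one in \cite[\S3]{R}.

Let $u=a-b$ and $v=a'-b'$ belong to $\Delta_j$, and let $c(u-v)\neq0$. By the lemma
$u-v=\sum w_i$ with $w_i\in\Delta_i\cup\{0\}$. By (S) and \eqref{low}, a sum whose
last nonzero term is $w_i$ has modulus greater than $h_i$, whereas $|u-v|<h_{j+1}$.
So $w_i=0$ for $i>j$, and $|u-v-w_j|<h_j$. Write $w_j=a''-b''$ with
$a'',b''\in A_j$. By ($*$) the sums $a+b'+b''$ and $b+a'+a''$ have the same terms. At
most one of the two terms $a,b'$ is matched with $a''$, so $a=a'$ or $b'=b$.

Thus, for fixed $u$, fewer than $2r_j$ elements $v\ne u$ have $c(u-v)\neq0$. For each
of them $u-v\in\Delta_j$ and $c(u-v)=1/r_j$. Consequently
$$\int g_j^2\,d\sigma=r_j^{-2}\sum_{u,v\in\Delta_j}c(u-v)\le3.$$
By \eqref{mult} the functions $g_j-\beta_j$ have mean zero and are orthogonal in
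$L_2(\sigma)$. Also $B_N\ge N/2$. So $\varphi_N=(g_1+\dots+g_N)/B_N$ satisfies
$$\int\varphi_N^2\,d\lambda\le\frac2N,\qquad
\int(\varphi_N-1)^2\,d\sigma\le\frac{12}N.$$
Passing to a subsequence as before, we obtain $\sigma\perp\lambda$.

\section{Lebesgue spectrum of $T^{\otimes d}$}

Let $d\ge2$ and $B=\sum\beta_j<\infty$. The lemma gives the identity used in
\cite[\S4]{R}:
\begin{equation}\label{ltwo}
\sum_m c(m)^{2d}=\prod_j(1+\beta_j)<\infty .
\end{equation}
Hence $\rho$ has a density $G\in L_2(\lambda)$, and the spectrum of $T^{\otimes d}$
is absolutely continuous. This completes the proof of Theorem 1.

\medskip
\textbf{Positivity of the density.}
By the lemma the products $P_{N,1}$ are partial sums of the Fourier series of $G$.
They converge to $G$ in $L_2(\lambda)$, and so almost everywhere along a subsequence.
Fatou's lemma and \eqref{log} give $\int|\ln G|\,d\lambda\le\sqrt B+B$. Thus $G>0$
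almost everywhere, that is, $\rho\sim\lambda$.

\medskip
\textbf{Multiplicity.}
Put $F_a=f_1^{\otimes(d-1)}\otimes T^af_1$ for $0\le a<h_1$. Then
$$\big((T^{\otimes d})^mF_a,F_b\big)=c(m)^{d-1}c(m+a-b).$$
For $a\ne b$ this is zero, because points of the support of $c$ are at least $2h_1$
apart. So the vectors $F_a$ generate $h_1$ orthogonal cyclic spaces, each with
spectral measure $\rho\sim\lambda$. Starting at stage $k$, we get $h_k$ orthogonal
cyclic spaces of Lebesgue type, and $h_k\to\infty$. Theorem 4 follows.

\section{Proof of Theorem 2}

We combine Baire's theorem with a matching of independent sets, a device used for
Bernoulli automorphisms in \cite{FLW}. Let $Aut$ be the Polish group of automorphisms
of $[0,1)$ with the weak topology. Two classical facts are needed. The conjugates of
an aperiodic automorphism are dense in $Aut$ \cite{H}, and the automorphisms with
simple singular spectrum form a residual set \cite{KSt}.

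Let $C=[0,\frac12)$, and denote the averages in Theorem 2 by $M_N(S,T)$. They are
continuous on $Aut\times Aut$. It suffices to show that, for
$\theta\in\{0,\frac12\}$ and every $K\geq1$, the open set
$$\{(S,T):\ |M_N(S,T)-\theta|<1/K\ \text{ for some }N>K\}$$
is dense.

Let $\eta$ be the partition into $2^k$ equal intervals, $k\ge1$. A basic neighborhood
in $Aut$ prescribes the numbers $\mu(TI\cap I')$, $I,I'\in\eta$, with an error less
than $\varepsilon$. It contains a copy of the Bernoulli $(\frac12,\frac12)$ shift.
Approximate $\eta$ by a partition into $2^k$ sets of equal measure that depend on
finitely many Bernoulli coordinates, and conjugate the shift by an automorphism
taking these sets to the corresponding elements of $\eta$. We obtain an element $T$
of the neighborhood and a number $L$ such that the partitions $T^m\eta$ are jointly
independent whenever their exponents are at least $L$ apart.

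Choose such $S$ and $T$ in two given neighborhoods with a common $\eta$. For some
$n_0$, the partition $\eta$ and the sets $S^{p(n)}C$, $n\ge n_0$, are jointly
independent, and so are $\eta$ and the sets $T^{q(n)}C$, $n\ge n_0$. Hence for every
$N>n_0$ there is $R\in Aut$ that preserves each element of $\eta$ and, for
$n_0\le n\le N$, takes $T^{q(n)}C$ to $S^{p(n)}C$ if $\theta=\frac12$, or to its
complement if $\theta=0$. Then $RTR^{-1}$ lies in the same neighborhood as $T$. Since
$RC=C$, we have $|M_N(S,RTR^{-1})-\theta|\le n_0/N$. This proves density.

\section{Proof of Theorem 3}

As in \cite[\S7]{R}, we conjugate by an involution and then remove a small set. In
place of Poisson suspensions we use Gaussian automorphisms, which T.~Austin \cite{A}
applied to the divergence problem.

Take $\sigma$ from the construction \eqref{example} with $n=2$. It is singular,
$0\le c(m)\le\frac12$ for $m\ne0$, and $\sum c(m)^6<\infty$ by \eqref{ltwo}. Now let
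$\mu$ be the centered Gaussian measure on $\mathbb R^{\mathbb Z}$ with covariances
$c(m-m')$, and let $(Tx)_m=x_{m-1}$. A Gaussian shift is mixing if its covariances
tend to zero \cite[Ch.~14]{CFS}, and it has zero entropy if the spectral measure of
the process is singular \cite{dR}. So $T$ has both properties.

The linear involution $(Rx)_m=2c(m)x_0-x_m$ preserves the covariances, hence $\mu$,
and it fixes $x_0$. Put $S=RTR$ and $V=\{x_0>\ell\}$, where $\ell>0$. Then
$$S^nV\cap T^nV=\{2c(n)x_0-x_n>\ell\}\cap\{x_n>\ell\}\subset\{c(n)x_0>\ell\}.$$
For $0<c<1$ the inequality $c^{-2}-1\ge-2\ln c$ gives
$$\mu\{cx_0>\ell\}=\frac1{c\sqrt{2\pi}}\int_\ell^\infty e^{-y^2/(2c^2)}\,dy
\le c^{\,\ell^2-1}\mu(V).$$
Choose $\ell$ so large that $\sum_{n>0}c(n)^{\ell^2-1}<1$. Then
$D=V\setminus\bigcup_{n>0}S^{-n}T^nV$ has positive measure, and for $n>0$ the set
$S^nD$ misses $T^nV\supset T^nD$.

\section{A question}

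Klemes and Reinhold \cite{KR} deduced the singularity of the spectrum of a rank one
automorphism from $\sum r_j^{-2}=\infty$ without any Sidon condition. Does
$\sum r_j^{2-2d}=\infty$, $d\ge2$, imply the singularity of the spectrum of
$T^{\otimes d}$ for arbitrary spacers? Our argument does not decide this, since
\eqref{mult} depends on (S).

\begin{thebibliography}{99}

\bibitem{R} V.\,V. Ryzhikov, Spectra and joint dynamics of Poisson suspensions for
rank-one automorphisms, arXiv:2411.02024.

\bibitem{Rsb} V.\,V. Ryzhikov, Polynomial rigidity and spectrum of Sidon
automorphisms, Sb. Math. 215:7 (2024); arXiv:2310.10370.

\bibitem{Rann} V.\,V. Ryzhikov, An ergodic automorphism $T$ with singular spectrum of
$T^{\otimes n}$ and Lebesgue one of $T^{\otimes(n+1)}$, arXiv:2405.19959.

\bibitem{B} J. Bourgain, On the spectral type of Ornstein's class one
transformations, Israel J. Math. 84 (1993), 53--63.

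\bibitem{CN} J.\,R. Choksi, M.\,G. Nadkarni, The maximal spectral type of a rank one
transformation, Canad. Math. Bull. 37 (1994), 29--36.

\bibitem{KR} I. Klemes, K. Reinhold, Rank one transformations with singular spectral
type, Israel J. Math. 98 (1997), 1--14.

\bibitem{Z} A. Zygmund, Trigonometric Series, vol.~I, Cambridge Univ. Press, 1959,
Ch.~V, \S7.

\bibitem{BM} G. Brown, W. Moran, On orthogonality of Riesz products, Proc. Cambridge
Philos. Soc. 76 (1974), 173--181.

\bibitem{P} J. Peyri\`ere, \'Etude de quelques propri\'et\'es des produits de Riesz,
Ann. Inst. Fourier 25:2 (1975), 127--169.

\bibitem{Ri} G. Ritter, On Kakutani's dichotomy theorem for infinite products of not
necessarily independent functions, Math. Ann. 239 (1979), 35--53.

\bibitem{KS} S.\,J. Kilmer, S. Saeki, On Riesz product measures; mutual absolute
continuity and singularity, Ann. Inst. Fourier 38:2 (1988), 63--93.

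\bibitem{FH} N. Frantzikinakis, B. Host, Multiple recurrence and convergence without
commutativity, arXiv:2111.01518.

\bibitem{A} T. Austin, Non-convergence of some non-commuting double ergodic averages,
arXiv:2407.08630.

\bibitem{HSY} W. Huang, S. Shao, X. Ye, A counterexample on polynomial multiple
convergence without commutativity, arXiv:2301.12409.

\bibitem{KoS} Z. Kosloff, S. Sanadhya, Counterexamples to double recurrence for
non-commuting deterministic transformations, arXiv:2507.15528.

\bibitem{E} E.\,H. el Abdalaoui, A new class of rank one transformations with
singular spectrum, Ergodic Theory Dynam. Systems 27 (2007); arXiv:0704.2357.

\bibitem{FLW} N. Frantzikinakis, E. Lesigne, M. Wierdl, Random sequences and
pointwise convergence of multiple ergodic averages, arXiv:1012.1130.

\bibitem{H} P.\,R. Halmos, Lectures on Ergodic Theory, Math. Soc. Japan, 1956.

\bibitem{KSt} A.\,B. Katok, A.\,M. Stepin, Approximations in ergodic theory, Russian
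Math. Surveys 22:5 (1967), 77--102.

\bibitem{CFS} I.\,P. Cornfeld, S.\,V. Fomin, Ya.\,G. Sinai, Ergodic Theory, Springer,
1982.

\bibitem{dR} T. de la Rue, Entropie d'un syst\`eme dynamique gaussien: cas d'une
action de $\mathbb Z^d$, C. R. Acad. Sci. Paris S\'er. I 317 (1993), 191--194.

\end{thebibliography}

\end{document}
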